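\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\prf}{\noindent{\it Proof.}\ }
\newcommand{\eprf}{\hfill$\square$\medskip}

\begin{document}

\title{Optimal estimation of the delay between gravitational wave echoes:\\ beyond the Fisher matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forecasts for gravitational wave echoes rely on the Fisher matrix, which predicts errors inversely proportional to the signal-to-noise ratio $\rho$. We show that, when the echoes decay slowly, the error on their delay follows a different law. Its smallest attainable value is proportional to $\rho^{-1/H}$ with $0<H<1$. We determine the exponent and the coefficient, and give an estimator that attains them. For the templates of Maselli, V\"olkel and Kokkotas, with all parameters unknown, the error does not saturate after ten pulses. It is asymptotic to $4\sqrt{\zeta(3)}/(\kappa\rho^2)$, with $\kappa$ given in closed form for colored noise. For the transfer-function waveform of a nonspinning, perfectly reflecting object with many trapped modes, we find $H=(p+1)/(4\ell+2)$, where $\ell$ is the multipole and $p$ is the low-frequency slope of the noise-weighted echo spectrum. A sequence of matched filters reaches this exponent without knowing the source, the mass or the dispersion of the wall. In both cases the Fisher matrix of the complete signal underestimates the error by an unbounded factor.
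\end{abstract}

\maketitle

\section{Introduction}

If the remnant of a binary merger has no horizon, radiation can be trapped between its surface and the light ring, and then leak out as a train of gravitational wave (GW) echoes \cite{CFP,CP}. The delay $\tau$ between the pulses measures the depth of this cavity. It is therefore the main observable that locates the surface of an exotic compact object (ECO).

The accuracy of such a measurement was first studied by Maselli, V\"olkel and Kokkotas (MVK) \cite{MVK}, who applied the Fisher matrix to three phenomenological templates. They found errors on the delay of a percent or less, scaling as the inverse of the signal-to-noise ratio (SNR), and concluded that about ten pulses exhaust the information. Later forecasts adopted physical waveforms, built from the transfer function of Ref.~\cite{Mark} for static and spinning remnants \cite{TP,Maggio}, or from numerical relativity \cite{Ma}. They too rely on the Fisher matrix.

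In parallel, searches have been designed for the narrow spectral lines produced by a strongly reflecting wall \cite{RW,Wu}, and Ref.~\cite{RW} observed that these lines sharpen the measurement of $\tau$. The narrowest lines carry little SNR \cite{TP}, and we are not aware of a determination of the accuracy they allow. Recent searches have found no echoes \cite{Wu2,LVK}, and the reflectivity of the GW250114 remnant has been bounded by $0.06$ within a plunge model \cite{Prasad}. Our question is what could be measured if a strongly reflecting object were observed.

The difficulty is that late echoes have a long lever arm on $\tau$ but very little power. The Fisher matrix counts their lever arm even when they are too faint to be found, so it need not describe the actual error \cite{Vallisneri}. In this paper we compute the actual error. We obtain three results: (i) the optimal asymptotic errors on all the parameters of the MVK templates; (ii) the optimal asymptotic error on the delay for the transfer-function waveform; and (iii) a filter that attains the same exponent when the source and the cavity are not known.

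The statistical framework is due to Ibragimov and Khasminskii \cite{IK75,IK}. Rates faster than the regular one are known for the arrival time of a signal with a jump or a cusp \cite{IK75,CDK}, and for the frequency of a discontinuous signal \cite{HK}. Our contribution is to show that smooth echoes belong to this class, and to compute their exponents and coefficients.

Section~\ref{sec:templates} defines the waveforms and Sec.~\ref{sec:analysis} the statistical tools. The results are derived in Sec.~\ref{sec:results} and discussed in Sec.~\ref{sec:conc}. We set $G=c=1$ and $\tilde h(\omega)=\int h(t)e^{i\omega t}dt$. From now on $c$ and $C$ denote positive constants independent of the SNR, and $A\asymp B$ means $cB\le A\le CB$.

\section{The echo templates}\label{sec:templates}

The data are $d=\rho h+n$, where $n$ is stationary Gaussian noise with spectral density $S_n$. The factor $\rho$ is proportional to the SNR, and all limits are taken as $\rho\to\infty$. The scalar product is
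\begin{equation}
(a|b)=\frac{2}{\pi}\,{\rm Re}\int\frac{\tilde a\,\tilde b^*}{S_n}\,d\omega\ ,\qquad \|a\|^2=(a|a)\ .
\end{equation}
We consider two families of waveforms.

\begin{itemize}
\item \texttt{train}: a ringdown $b_\eta$ followed by copies of a pulse $\psi_\eta$,
\begin{equation}\label{train}
h_{\tau,\eta}(t)=b_\eta(t)+\sum_{n\ge0}\frac{(-1)^n\,\psi_\eta(t-n\tau)}{(n+n_0)^{H+1/2}}\ ,
\end{equation}
with $n_0>0$ and $0<H<1$. The vector $\eta$ collects all the parameters other than $\tau$, including the arrival time of the first echo. In the templates \texttt{echoI}, \texttt{echoIIa} and \texttt{echoIIb} of MVK, $\psi_\eta$ consists of one or two sine-Gaussians. Their amplitudes decrease as the inverse of the echo number, so that $H=1/2$.

The parameters $(\tau,\eta)$ lie in a compact box, and the analysis uses a compact band of positive frequencies on which $S_n$ is continuous and positive. For every allowed $\tau$, the interior of the band contains at least two of the frequencies
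\begin{equation}
\omega_k=(2k+1)\pi/\tau\ .
\end{equation}
We assume that $\tilde b_\eta$ and $\tilde\psi_\eta\not\equiv0$ are analytic in $(\omega,\eta)$, and that $\eta\mapsto(b_\eta,\psi_\eta)$ is injective with injective differential. The MVK templates satisfy this when the two carrier frequencies have disjoint ranges and each phase spans less than a period.

\item \texttt{cavity}: the waveform of Ref.~\cite{Mark}, on a band $0<\omega\le\omega_{\rm max}$. We multiply all Fourier transforms by $(2/\pi S_n)^{1/2}$, so that $(a|b)={\rm Re}\langle a,b\rangle$ with $\langle a,b\rangle=\int ab^*d\omega$. The signal is $b+E$, where $b$ is the black hole response and
\begin{equation}\label{cavity}
E=\frac{g\,z}{1-z}\ ,\qquad z=r(\omega)e^{i\omega\tau}=|r|e^{i\Phi}\ .
\end{equation}
Here $r={\cal R}{\cal R}_{\rm BH}$ is the product of the reflectivities of the wall and of the barrier. The function $g$ is the whitened form of ${\cal T}_{\rm BH}Z^{\rm H}/{\cal R}_{\rm BH}$, where ${\cal T}_{\rm BH}$ is the transmission amplitude and $Z^{\rm H}$ is the wave sent toward the horizon.

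We assume that $r$ is continuously differentiable and nonzero on $[0,\omega_{\rm max}]$, that $g$ is continuous, and that the loss per round trip $L=1-|r|^2$ is positive for $\omega>0$. As $\omega\to0$ we require
\begin{align}
L&\sim\lambda\,\omega^m\ ,\qquad g\sim g_0\,\omega^{(p+m)/2}\ ,\label{low1}\\
\Phi&=\sum_{i=0}^m\varphi_i\,\omega^i+o(\omega^m)\ ,\label{low2}
\end{align}
with $\lambda>0$, $g_0\neq0$, an integer $m\ge2$, and $0<p<2m-3$. The linear part of $\arg r$ is absorbed in $\tau$, so $\tau=\varphi_1$ is the round-trip time at zero frequency. Finally, $b$ is square integrable and $|b|^2=O(\omega^{p-m+1})$.
\end{itemize}

For a perfect wall around a nonspinning object, $L$ is the greybody factor. Then $m=2\ell+2$, and $\lambda=(256/225)M^6$ for the gravitational quadrupole \cite{Page}. The squared SNR per unit frequency, averaged over the lines, is proportional to $|g|^2/L\propto\omega^p$. For example, a flat $Z^{\rm H}$ observed in noise with $S_n\propto\omega^{-4}$ gives $p=4$.

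\section{Data analysis procedure}\label{sec:analysis}

Let the parameters $\theta$ range over a box $\Theta\subset\mathbb{R}^k$, and let $\hat\theta$ be the posterior mean for a flat prior. Fix the true $\theta$ and a diagonal matrix $\Lambda(\rho)$, and define
\begin{equation}
\Delta_u=\rho\,(h_{\theta+\Lambda u}-h_\theta)\ ,\qquad u\in U=\Lambda^{-1}(\Theta-\theta)\ .
\end{equation}
The Fisher approximation replaces $\|\Delta_u\|^2$ by a quadratic form. The following version of the Ibragimov--Khasminskii limit theorem \cite{IK} avoids this step. We include a proof because the hypotheses are adapted to our problem.

\begin{lemma}\label{lem:limit}
Suppose that $U$ eventually contains any bounded set, and that for large $\rho$
\begin{itemize}
\item[(A)] $\|\Delta_u-\Delta_v\|\le C$ whenever $|u-v|\le\sqrt k$;
\item[(B)] $\|\Delta_u\|^2\ge c|u|^a-C$ on $U$, for some $a>0$;
\item[(C)] $\|\Delta_u-\Delta_v\|^2\to\Psi(u-v)$ for fixed $u,v$, with $\Psi$ continuous.
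\end{itemize}
Then $\Lambda^{-1}(\hat\theta-\theta)$ converges in distribution, together with its second moments, to
\begin{equation}\label{xi}
\xi=\frac{\int u\,e^{X(u)-\Psi(u)/2}\,du}{\int e^{X(u)-\Psi(u)/2}\,du}\ ,
\end{equation}
where $X$ is the centered Gaussian field with $X(0)=0$ and $\Ex[X(u)-X(v)]^2=\Psi(u-v)$.
\end{lemma}

\prf The posterior density of $u$ is proportional to $Z(u)=\exp[(n|\Delta_u)-\|\Delta_u\|^2/2]$, and
\begin{equation}
\Ex Z(u)^s=e^{-s(1-s)\|\Delta_u\|^2/2}\ .
\end{equation}
Cut $U$ with the unit lattice into cells $Q$, choose $u_Q\in Q$, and write $I_Q=\int_QZ=Z(u_Q)Y_Q$. Let $\Ex'[\,\cdot\,]=\Ex[Z(u_Q)\,\cdot\,]$ be the expectation when the true parameter is $u_Q$. By (A), $\Ex'Y_Q^2\le C$, and H\"older's inequality gives
\begin{align}
\Ex I_Q^{1/2}&=\Ex'\big[Z(u_Q)^{-1/2}Y_Q^{1/2}\big]\nonumber\\
&\le C\big[\Ex Z(u_Q)^{1/3}\big]^{3/4}=Ce^{-\|\Delta_{u_Q}\|^2/12}\ .
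\end{align}
For $Q_0=[0,1]^k$, Jensen's inequality and (A) give $\Ex I_{Q_0}^{-1/2}\le C$. The posterior probability $\Pi(Q)$ is at most $\min(1,I_Q/I_{Q_0})\le(I_Q/I_{Q_0})^{1/4}$. By the Cauchy--Schwarz inequality and (B),
\begin{equation}\label{tail}
\Ex\,\Pi(Q)\le C\exp(-c|u_Q|^a)\ .
\end{equation}
The same bound holds for the limiting field. Hence the fourth moment of $\Lambda^{-1}(\hat\theta-\theta)$ is bounded. Moreover, restricting the posterior to a large ball $B$ changes its mean by an amount that is small in expectation, uniformly in $\rho$.

It remains to treat $\int_BZ$ and $\int_BuZ$. Approximate both using $K$ independent uniform points of $B$. Since $\Ex Z^2$ is bounded on $B$, the mean-square error is $O(1/K)$ uniformly in $\rho$. For fixed points, (C) gives the joint convergence of the Gaussian variables $\ln Z$. Letting $\rho$, $K$ and the radius of $B$ tend to infinity, in this order, proves the claim. \eprf

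The lemma also gives a lower bound. Suppose that it applies at almost every $\theta$, with $\Lambda$ independent of $\theta$, and let $O$ be any sub-box of $\Theta$. The posterior mean for a flat prior on $O$ minimizes the mean-square error averaged over $O$. Applying the lemma to $O$ and using Fatou's lemma, every estimator $\check\theta$, biased or not, satisfies
\begin{equation}\label{optimal}
\liminf_{\rho\to\infty}\ \underset{\theta\in O}{\rm avg}\ \frac{\Ex(\check\theta_i-\theta_i)^2}{\Lambda_{ii}^2}\ \ge\ \underset{\theta\in O}{\rm avg}\ \Ex\,\xi_i^2\ .
\end{equation}
This is the sense in which we call an error {\it optimal}. If $\Theta$ depends on $\rho$, we first map it to a fixed box.

For $k=1$ and $\Psi(u)=|u|^{2H}$, the field $X$ is fractional Brownian motion. We denote the corresponding variable \eqref{xi} by $\xi_H$, and set $V_H=\Ex\,\xi_H^2$. If $\Psi=\kappa|u|^{2H}$, rescaling gives $\xi=\kappa^{-1/2H}\xi_H$. For ordinary Brownian motion, Rubin and Song \cite{RS} proved that
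\begin{equation}
V_{1/2}=16\,\zeta(3)\ .
\end{equation}

\section{Constraints on the echo delay}\label{sec:results}

We write $\sigma_\tau$ for the root-mean-square error on $\tau$.

\subsection{Pulse trains}

For the waveform \eqref{train}, let ${\cal F}_{ij}=(\partial_{\eta_i}h|\partial_{\eta_j}h)$ be the Fisher matrix of $\eta$ at fixed $\tau$. Define
\begin{align}
\kappa&=\frac{4c_H}{\tau}\sum_{\omega_k\in{\rm band}}\omega_k^{2H}\,\frac{|\tilde\psi_\eta(\omega_k)|^2}{S_n(\omega_k)}\ ,\label{kappa1}\\
c_H&=\int_0^\infty\frac{4\sin^2(x/2)}{x^{1+2H}}\,dx=\frac{\pi}{\Gamma(1+2H)\sin\pi H}\ .
\end{align}

\begin{theorem}\label{th:train}
Let $\theta=(\tau,\eta)$ be an interior point with $\kappa>0$ and with no $\omega_k$ at an edge of the band. (This excludes only a null set.) Then $\rho^{1/H}(\hat\tau-\tau)$ tends to $\kappa^{-1/2H}\xi_H$, and $\rho(\hat\eta-\eta)$ tends to an independent centered Gaussian with covariance ${\cal F}^{-1}$. The second moments converge, and these errors are optimal. In particular, for the three MVK templates,
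\begin{equation}\label{main1}
\sigma_\tau\sim\frac{4\sqrt{\zeta(3)}}{\kappa\,\rho^2}\ ,\qquad
\kappa=\frac{4\pi}{\tau}\sum_k\frac{\omega_k|\tilde\psi_\eta(\omega_k)|^2}{S_n(\omega_k)}\ .
\end{equation}
\end{theorem}

\prf Set $\gamma=H+1/2$. The Fourier transform of the signal is $\tilde h=\tilde b_\eta+\tilde\psi_\eta\,G(\omega\tau+\pi)$, where
\begin{equation}
G(y)=\sum_{n\ge0}\frac{e^{iny}}{(n+n_0)^\gamma}
=\frac1{\Gamma(\gamma)}\int_0^\infty\frac{s^{\gamma-1}e^{-n_0s}}{1-e^{iy-s}}\,ds\ .
\end{equation}
The integral shows that $G$ is analytic away from $2\pi\mathbb Z$. Since $|1-e^{iy-s}|^2\ge c(s^2+y^2)$ for $s\le1$ and $|y|\le5$, it also gives
\begin{equation}\label{Gprime}
|G'(y)|\le C|y|^{\gamma-2}\ ,\qquad0<|y|\le5\ .
\end{equation}
By Parseval's identity, as $\alpha\to0$,
\begin{align}
\int_{-\pi}^{\pi}|G(y+\alpha)-G(y)|^2dy&=2\pi\sum_{n\ge0}\frac{4\sin^2(n\alpha/2)}{(n+n_0)^{2\gamma}}\nonumber\\
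&\sim2\pi c_H|\alpha|^{2H}\ .\label{parseval}
\end{align}

{\it Changing the delay.} Let $e=h_{\tau+\delta,\eta}-h_{\tau,\eta}$. On the period centered at $\omega_k$ put $y=\tau(\omega-\omega_k)$, $\epsilon=\delta/\tau$ and $\alpha=\omega_k\delta/(1+\epsilon)$. Modulo $2\pi$, the new argument of $G$ is $(1+\epsilon)(y+\alpha)$. Equation~\eqref{Gprime} gives $G((1+\epsilon)s)-G(s)=O(|\epsilon||s|^{\gamma-1})$, which is $O(\delta)$ in $L^2$ because $\gamma>1/2$. Therefore, on this period,
\begin{equation}
\tilde e=\tilde\psi_\eta\,[G(y+\alpha)-G(y)]+O_{L^2}(\delta)\ .
\end{equation}
The bracket is $O(\delta)$ outside any neighborhood of $y=0$. As $H<1$, Eq.~\eqref{parseval} shows that the norm of $e/|\delta|^H$ concentrates at the $\omega_k$, and that
\begin{equation}\label{enorm}
\|e\|^2\sim\kappa|\delta|^{2H}\ .
\end{equation}
This remains true if the base point tends to $\theta$ as $\delta\to0$. The same computation gives $\|e\|\le C|\delta|^H$ on the whole box. Applied to $\partial_\eta\psi$, it shows that $\partial_\eta h$ is continuous in norm.

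{\it Changing all the parameters.} Because it concentrates on a finite set, $e/|\delta|^H$ becomes orthogonal to any fixed vector, and in particular to $\partial_\eta h_\theta$. For two points that tend to $\theta$ and differ by $(\delta,\nu)$, the squared distance between the waveforms is thus
\begin{equation}\label{distance}
\kappa|\delta|^{2H}+\nu^T{\cal F}\nu+o(|\delta|^{2H}+|\nu|^2)\ .
\end{equation}

{\it Identifiability.} Near $y=0$ the function $G$ is square integrable, while $G'$ is not, since $\sum n^2(n+n_0)^{-2\gamma}$ diverges. Hence $G$ is not meromorphic there. It follows that, for analytic $A$ and $B$, the function $A+B\,G(\omega\tau+\pi)$ is singular at every $\omega_k$ unless $B\equiv0$. So the singularities of $\tilde h$ determine $\tau$, and then $\tilde h$ determines $\psi_\eta$ and $b_\eta$ separately. The map $\theta\mapsto h_\theta$ is therefore injective. The same argument applied to $\nu\cdot\partial_\eta h$ shows that ${\cal F}$ is positive definite.

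Now take $\Lambda={\rm diag}(\rho^{-1/H},\rho^{-1},\dots,\rho^{-1})$. The uniform bounds give (A). Equation~\eqref{distance} gives (C), with $\Psi=\kappa|u_\tau|^{2H}+u_\eta^T{\cal F}u_\eta$. Together with injectivity and compactness, it also gives
\begin{equation}
\|h_{\theta+(\delta,\nu)}-h_\theta\|^2\ge c\,(|\delta|^{2H}+|\nu|^2)
\end{equation}
on the whole box, which implies (B). The field $X$ is the sum of a fractional Brownian motion in $u_\tau$ and an independent linear function of $u_\eta$, so Eq.~\eqref{xi} factorizes. \eprf

The theorem does not require infinitely many echoes. Removing the pulses with $n\ge N$ changes $\rho h$ by $O(\rho N^{-H})$ in norm. Conditions (A)--(C) are therefore unaffected whenever $N/\rho^{1/H}\to\infty$.

We can now compare with the Fisher forecast for $N$ pulses. Let $G_N$ be the truncated sum. Parseval's identity gives $\int_{-\pi}^\pi|G_N'|^2\asymp N^{2-2H}$, while summation by parts gives $G_N'=O(1+N^{1/2-H})$ away from $y=0$. Thus $\partial_\tau h$ has norm $\asymp N^{1-H}$ and concentrates at the $\omega_k$, so it decouples from $\partial_\eta h$. The forecast is
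\begin{equation}
\sigma_\tau^{\rm Fisher}\asymp\rho^{-1}N^{H-1}\ .
\end{equation}
For the MVK amplitudes it falls as $N^{-1/2}$ and never saturates, even though the SNR does. At fixed $N$ it exceeds the optimal error of the full train by a factor $\asymp\rho^{1/H-1}$. For $N\gg\rho^{1/H}$ it is instead too small, by a factor $\asymp(N\rho^{-1/H})^{1-H}$.

As an approximate illustration, take well separated, narrow-band pulses of frequency $f_1$, with $H=1/2$ and $n_0=4$. Let $\rho_\psi=\rho\|\psi\|$, which is four times the SNR of the first echo. Replacing the sum in Eq.~\eqref{main1} by an integral gives $\kappa\simeq2\pi^2f_1\|\psi\|^2$. The ten-pulse Fisher error is $[2\pi f_1\rho_\psi]^{-1}[\sum_{n=0}^9(n-\bar n)^2/(n+4)^2]^{-1/2}$, where $\bar n$ is the mean of $n$ with weights $(n+4)^{-2}$. Hence
\begin{equation}
\sigma_\tau\simeq\frac{0.22}{f_1\rho_\psi^2}\ ,\qquad
\sigma_\tau^{\rm Fisher}\big|_{N=10}\simeq\frac{0.14}{f_1\rho_\psi}\ .
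\end{equation}

\subsection{Cavity with a known source}

We turn to the waveform \eqref{cavity}, and define
\begin{equation}
\omega_*=\rho^{-2/(p+1)}\ ,\qquad H=\frac{p+1}{2(m-1)}\ ,
\end{equation}
so that $0<H<1$ and $\omega_*^{m-1}=\rho^{-1/H}$. The lines below $\omega_*$ have a combined SNR of order one. We study the ultracompact regime, in which there are many such lines. The functions $r$, $g$ and $b$ are held fixed, and
\begin{equation}\label{regime}
\tau\in[\tau_0,\tfrac32\tau_0]\ ,\qquad\tau_0\,\omega_*\to\infty\ ,\qquad\tau_0\le\omega_*^{-m}\ .
\end{equation}

\begin{theorem}\label{th:cavity}
Suppose that only $\tau$ is unknown, and that $\tau/\tau_0$ is fixed in $(1,3/2)$. Then $\rho^{1/H}(\hat\tau-\tau)$ tends to $\kappa^{-1/2H}\xi_H$, and the optimal error is
\begin{equation}\label{main2}
\sigma_\tau\sim\frac{\sqrt{V_H}}{(\kappa\rho^2)^{1/2H}}\ ,\qquad
\kappa=\frac{\pi\,|g_0|^2\,\lambda^{-1-2H}}{(m-1)\sin\pi H}\ .
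\end{equation}
The Fisher forecast is smaller than this by a factor of at least $c\,(\tau\omega_*)^{(2m-3-p)/2}$, which diverges.
\end{theorem}

For a perfect wall $H=(p+1)/(4\ell+2)$. The case $\ell=2$, $p=4$ gives $H=1/2$, the same exponent as the MVK templates, and
\begin{equation}
\sigma_\tau\sim\frac{20\sqrt{\zeta(3)}}{\pi}\,\frac{\lambda^2}{|g_0|^2\rho^2}\ .
\end{equation}

The proof rests on the line structure of $E$. We have $\Phi'=\tau+O(1)$ and
\begin{equation}\label{lorentz}
|1-z|^2=(1-|r|)^2+4|r|\sin^2(\Phi/2)\ .
\end{equation}
An octave $W=[\Omega,2\Omega]$ meets $O(\tau\Omega+1)$ periods of $\Phi$, and $L\asymp\Omega^m$ on it. Integrating over each period gives
\begin{equation}\label{octave}
\int_W\frac{d\omega}{|1-z|^{2j}}\le C\Big(\Omega+\frac1\tau\Big)\Omega^{m(1-2j)}\ ,\quad j=1,2\ .
\end{equation}

The next lemma says that a waveform cannot fit an octave of the signal unless it places its lines correctly. We use it for
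\begin{equation}\label{range}
\omega_*\le\Omega\le\omega_*^{\,\chi}\ ,\qquad\chi=\frac{2m+1}{2m+2}\ .
\end{equation}
By Eq.~\eqref{regime}, in this range $\Omega\to0$, $\tau\Omega\to\infty$ and $\tau\Omega^{m+1}\to0$ uniformly. We write $\|\cdot\|_W$ for the norm restricted to $W$.

\begin{lemma}\label{lem:lines}
On $W$, let
\begin{equation}
\hat E=A\,\omega^{(p+m)/2}[1+o(1)]\,\frac{\hat z}{1-\hat z}\ ,
\end{equation}
where $A$ is any complex number, $|\hat z|=1-o(1)$ is less than one, and $|\hat z'|\le C\tau_0$. Suppose that the phase $\hat\Phi$ of $\hat z$ has the form \eqref{low2}, with $\hat\varphi_1\in[\tau_0,\frac32\tau_0]$ and the other $\hat\varphi_i$ bounded. There are constants $c_1$ and $C_1$ such that, for large $\rho$, the inequality $\|E-\hat E\|_W\le c_1\|E\|_W$ implies
\begin{equation}\label{coeff}
|\hat\varphi_i-\varphi_i|\le C_1\Omega^{m-i}\ ,\qquad i=0,\dots,m\ ,
\end{equation}
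with $\varphi_0$ taken modulo $2\pi$. The constants depend only on $m$, $p$, and the bounds on $\lambda$, $\hat z'$ and the phase coefficients.
\end{lemma}

\prf The lines of $E$ are the frequencies $\omega_k$ at which $\Phi\in2\pi\mathbb Z$. There are $\asymp\tau\Omega$ of them in $W$, with spacing $(2\pi/\tau)[1+o(1)]$. Let the core $I_k$ be the interval on which $y=\Phi-\Phi(\omega_k)$ satisfies $|y|\le\Omega^m$. We ignore the at most two cores that cross an end of $W$. On $I_k$,
\begin{equation}
E=\frac{g(\omega_k)}{L(\omega_k)/2-iy}\,[1+o(1)]\ ,\qquad L(\omega_k)\asymp\Omega^m\ .
\end{equation}
Together with Eq.~\eqref{octave}, this gives $\|E\|_W^2\asymp\Omega^{p+1}$, and each core carries a fraction $\asymp1/\tau\Omega$ of this quantity. It also shows that $\|E-a\|_{I_k}\ge c_2\|E\|_{I_k}$ for every complex constant $a$, with a fixed $c_2>0$.

Call a line {\it missed} if $|1-\hat z(\omega_k)|\ge K\Omega^m$. Across a core, $\hat z$ changes by $O(\Omega^m)$. On a missed core, $\hat E$ therefore equals a constant $a$ up to a relative error $\epsilon=O(1/K)+o(1)$. For a large fixed $K$ we obtain, on that core,
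\begin{equation}
\|E-\hat E\|\ge(1-\epsilon)\|E-a\|-\epsilon\|E\|\ge\tfrac12c_2\|E\|\ .
\end{equation}
If $c_1$ is small enough, at most a quarter of the lines can then be missed. At all the other lines, which we call matched, $\alpha=\hat\Phi-\Phi$ lies within $O(\Omega^m)$ of $2\pi\mathbb Z$.

Some two consecutive lines are matched. With $\delta=\hat\varphi_1-\tau$, the change of $\alpha$ between them is
\begin{equation}
\frac{2\pi}{\tau}[1+o(1)]\,[\delta+O(\Omega)]+O(\Omega^m)\ .
\end{equation}
Since $|\delta|\le\tau/2$, its modulus is at most $\pi+o(1)$. The nearby multiple of $2\pi$ must then be zero, and so $\delta=O(\tau\Omega^m+\Omega)$. Consequently $\alpha$ varies over $W$ by $O(\tau\Omega^{m+1}+\Omega^2)=o(1)$, and it is close to the same multiple of $2\pi$ at all matched lines.

After subtracting this multiple, the polynomial $\sum_i(\hat\varphi_i-\varphi_i)\omega^i$ is $O(\Omega^m)$ at the matched lines. We can choose $m+1$ of them with mutual distances at least $c\Omega$. Lagrange interpolation at these points gives Eq.~\eqref{coeff}. \eprf

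\noindent{\it Proof of Theorem~\ref{th:cavity}.} We verify Lemma~\ref{lem:limit} with $\Lambda=\omega_*^{m-1}$. For two delays that differ by $\delta=u\,\omega_*^{m-1}$,
\begin{equation}\label{diff}
|E_1-E_2|^2=\frac{4|gr|^2\sin^2(\omega\delta/2)}{|1-z_1|^2|1-z_2|^2}\ .
\end{equation}
We bound this in two ways: by $2|E_1|^2+2|E_2|^2$, and by $\frac12|g|^2\omega^2\delta^2(|1-z_1|^{-4}+|1-z_2|^{-4})$. For bounded $u$, Eq.~\eqref{octave} shows that the octave starting at $\Omega=x\omega_*$ contributes to $\rho^2\|E_1-E_2\|^2$ at most
\begin{equation}
C\Big(x+\frac1{\tau\omega_*}\Big)\,x^p\min(1,x^{2-2m})\ .
\end{equation}
The sum over octaves converges at both ends because $0<p<2m-3$. This proves (A). It also shows that the frequencies outside $[\omega_*/K,K\omega_*]$ contribute arbitrarily little for large $K$.

Inside this interval, $|g|^2$, $L$ and $\alpha=\omega\delta$ are constant over one period of $\Phi$, up to factors $1+o(1)$. Both $\alpha$ and $L$ are of order $\omega_*^m$. By Eqs.~\eqref{lorentz} and \eqref{diff}, one period contributes, to leading order,
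\begin{align}
&\frac{|g|^2\alpha^2}{\tau}\int_{-\infty}^{\infty}\frac{dy}{(y^2+L^2/4)[(y+\alpha)^2+L^2/4]}\nonumber\\
&\qquad=\frac{2\pi}{\tau}\,\frac{|g|^2}{L}\,\frac{2\alpha^2}{\alpha^2+L^2}\ .
\end{align}
The sum over periods is a Riemann sum. Using $\rho^2\omega_*^{p+1}=1$ and letting $K\to\infty$, we find
\begin{equation}
\rho^2\|E_1-E_2\|^2\to\frac{2|g_0|^2}{\lambda}\int_0^\infty\frac{u^2x^p\,dx}{u^2+\lambda^2x^{2m-2}}=\kappa|u|^{2H}\ ,
\end{equation}
which is (C).

For (B), let $|u|\ge2C_1$ and choose
\begin{equation}
\Omega=\min\big\{\omega_*(|u|/2C_1)^{1/(m-1)},\ \omega_*^{\,\chi}\big\}\ .
\end{equation}
Then $|\delta|>C_1\Omega^{m-1}$, so Lemma~\ref{lem:lines} applied to $\hat E=E_{\tau+\delta}$ gives
\begin{equation}
\|\Delta_u\|^2\ge c\rho^2\Omega^{p+1}\ge c\min\big\{|u|^{2H},\ \omega_*^{-(1-\chi)(p+1)}\big\}\ .
\end{equation}
By Eq.~\eqref{regime}, $|u|\le\omega_*^{1-2m}$. The last expression is therefore at least $c|u|^a$ for some $a>0$.

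Finally, the Fisher information is $\rho^2\int\omega^2|gz|^2|1-z|^{-4}d\omega$. There is a line at $\omega\asymp1/\tau$, and $|1-z|\le CL$ on an interval of length $\asymp L/\tau$ around it. This interval alone contributes at least $c\rho^2\tau^{2m-3-p}$. Multiplying the square root of this quantity by $\sigma_\tau\asymp\omega_*^{m-1}$ gives the stated factor. \eprf

The physical picture is simple. A change $\delta$ of the delay moves a line at frequency $\omega$ by more than its width when $\omega\delta\gtrsim L(\omega)$. It is detectable if the lines displaced in this way have a combined SNR of at least order one, that is, if $\delta\gtrsim L(\omega_*)/\omega_*$. The Fisher matrix is dominated instead by the lowest lines, whose SNR tends to zero.

\subsection{Cavity with an unknown source}

In practice the excitation of the cavity is poorly known. The mass and the wall also affect the phase $\Phi$, by amounts much larger than the line widths. We now show that this does not change the exponent.

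\begin{theorem}\label{th:blind}
Assume Eq.~\eqref{regime}. There is an estimator with
\begin{equation}
\sigma_\tau\le C\rho^{-1/H}
\end{equation}
that uses only $\rho$, $m$, $p$, $\tau_0$, and compact ranges for $\lambda>0$ and for $\varphi_2,\dots,\varphi_m$. It requires no other knowledge of the functions $r$, $g$ and $b$, on which $C$ may depend. By Theorem~\ref{th:cavity}, this rate cannot be improved.
\end{theorem}

\prf We combine the standard idea of coarse-to-fine refinement with filters matched to Lorentzian lines, similar to those of Ref.~\cite{Wu}. Let $\Omega_j=2^j\omega_*$ and $W_j=[\Omega_j,2\Omega_j]$ for $j=0,\dots,J$, where $J$ is the largest index allowed by Eq.~\eqref{range}. On $W_j$ we use unit-norm templates
\begin{equation}
e\propto\frac{\omega^{(p+m)/2}\,\hat z}{1-\hat z}\ ,\quad
\hat z=\big(1-\tfrac12\hat\lambda\omega^m\big)\,e^{i\sum_{l=0}^m\hat\varphi_l\omega^l}\ .
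\end{equation}
The bank is a grid with spacing $\epsilon$ in $\hat\lambda$ and $\epsilon\Omega_j^{m-i}$ in $\hat\varphi_i$, where $\epsilon$ is a small constant.

We process the octaves from $j=J$ down to $j=0$, selecting each time the template that maximizes $|\langle d,e\rangle|$. At stage $J$ the grid covers all allowed values, and its size is $N_J\le\rho^C$. At stage $j<J$ it covers all allowed $\hat\lambda$, and the allowed $\hat\varphi_i$ within $C_1\Omega_{j+1}^{m-i}$ of the previous selection. Its size $N_j$ is then bounded by a constant. The estimate of $\tau$ is the value of $\hat\varphi_1$ selected at stage $0$.

Say that stage $j$ {\it succeeds} if its selection satisfies Eq.~\eqref{coeff} with $\Omega=\Omega_j$. Suppose that $j=J$ or that stage $j+1$ has succeeded. We estimate the three contributions to $\langle d,e\rangle$, with all norms taken on $W_j$.

{\it Echoes.} The bank contains a point with $|\hat z-z|\le C\epsilon\Omega_j^m$ on $W_j$, where $C$ is independent of $\epsilon$. Since $|1-z|\ge c\Omega_j^m$, this template is proportional to $E$ up to a relative error $C\epsilon$. Hence $|\langle E,e\rangle|\ge(1-C\epsilon)\|E\|$.

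{\it Ringdown.} Equation~\eqref{lorentz}, applied to $\hat z$, gives $\int|e|\,d\omega\le C\Omega_j^{(m+1)/2}|\ln\Omega_j|$ for every template. Thus
\begin{equation}
|\langle b,e\rangle|\le C\Omega_j^{p/2+1}|\ln\Omega_j|=o(\|E\|)\ .
\end{equation}

{\it Noise.} The octaves are disjoint, so the noise in $W_j$ is independent of the bank. Each $|\langle n,e\rangle|^2$ is a $\chi^2$ variable with two degrees of freedom, and $\rho^2\|E\|^2\asymp2^{j(p+1)}$. All the $|\langle n,e\rangle|$ are therefore below $\epsilon\rho\|E\|$, except with probability at most
\begin{equation}
P_j=N_j\exp\big(-c\,2^{j(p+1)}\big)\ .
\end{equation}

Outside this event the selected template $\hat e$ satisfies $|\langle E,\hat e\rangle|\ge(1-C\epsilon)\|E\|$, so that
\begin{equation}
\big\|E-\langle E,\hat e\rangle\hat e\big\|^2\le2C\epsilon\|E\|^2\ .
\end{equation}
We fix $\epsilon$ so that $2C\epsilon\le c_1^2$. By Lemma~\ref{lem:lines}, the stage then succeeds.

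If no stage fails, the final error is at most $C_1\omega_*^{m-1}$. If the first failure occurs at a stage $j<J$, the error after stage $j+1$ is at most $C_1\Omega_{j+1}^{m-1}$. The remaining stages move the estimate by at most $C_1\sum_{l\le j}\Omega_{l+1}^{m-1}$, so the final error is $O(\Omega_j^{m-1})$. A failure at stage $J$ costs at most $\tau_0$. Altogether,
\begin{equation}
\sigma_\tau^2\le C\omega_*^{2m-2}\Big[1+\sum_{j<J}4^{j(m-1)}P_j\Big]+\tau_0^2P_J\ .
\end{equation}
The sum is bounded. The last term vanishes faster than any power of $\rho$, because $2^J$ grows as a positive power of $\rho$. Since $\omega_*^{m-1}=\rho^{-1/H}$, the theorem follows. \eprf

\section{Conclusions}\label{sec:conc}

We have determined how accurately the delay of slowly decaying echoes can be measured. In place of a Fisher forecast, we obtained a lower bound that holds for all estimators, together with an estimator that attains it. The main findings are as follows.

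\begin{itemize}
\item For the MVK templates the optimal error on the delay falls as $\rho^{-2}$, with the coefficient in Eq.~\eqref{main1}. Keeping only ten pulses loses a factor proportional to $\rho$.
\item For the same templates, the other parameters are measured as well as if the delay were known, and the delay as well as if they were known.
\item For a nonspinning perfect reflector with many trapped modes, the optimal error falls as $\rho^{-(4\ell+2)/(p+1)}$ when $0<p<4\ell+1$. The exponent is the same when the source, the mass and the dispersion are unknown.
\item The Fisher matrix of the complete signal is too optimistic by an unbounded factor in both families. The limiting posterior is governed by fractional Brownian motion and is not Gaussian.
\end{itemize}

These results have several limitations. They are asymptotic and assume stationary Gaussian noise; we have not determined the SNR at which they become accurate. For the cavity, the power laws \eqref{low1} must hold around $\omega_*$. This excludes a sharp instrumental cutoff above that frequency, and a frequency-independent absorption larger than $L(\omega_*)$. Our cavity estimators also use the complete signal, whose relevant lines live for a time of order $\tau/L(\omega_*)$. The lower bounds remain valid for shorter observations, but may not be attained. Finally, converting $\tau$ into the position of the surface requires the mass, whose error must be propagated separately.

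The most important extension is to spinning remnants, for which the barrier is totally reflecting at the superradiant threshold, so that long-lived lines occur at finite frequency. It would also be useful to determine whether the coefficient in Eq.~\eqref{main2}, and not only the exponent, survives when the source is unknown.

\begin{thebibliography}{99}
\bibitem{CFP} V. Cardoso, E. Franzin and P. Pani, Phys. Rev. Lett. {\bf 116}, 171101 (2016).
\bibitem{CP} V. Cardoso and P. Pani, Living Rev. Relativ. {\bf 22}, 4 (2019).
\bibitem{MVK} A. Maselli, S. H. V\"olkel and K. D. Kokkotas, Phys. Rev. D {\bf 96}, 064045 (2017), arXiv:1708.02217.
\bibitem{Mark} Z. Mark, A. Zimmerman, S. M. Du and Y. Chen, Phys. Rev. D {\bf 96}, 084002 (2017).
\bibitem{TP} A. Testa and P. Pani, Phys. Rev. D {\bf 98}, 044018 (2018), arXiv:1806.04253.
\bibitem{Maggio} E. Maggio, A. Testa, S. Bhagwat and P. Pani, Phys. Rev. D {\bf 100}, 064056 (2019).
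\bibitem{Ma} S. Ma {\it et al.}, arXiv:2203.03174.
\bibitem{RW} J. Ren and D. Wu, arXiv:2108.01820.
\bibitem{Wu} D. Wu, P. Gao, J. Ren and N. Afshordi, arXiv:2308.01017.
\bibitem{Wu2} D. Wu, X.-L. Zhang, Q.-G. Huang and J. Ren, Phys. Rev. D {\bf 113}, 124023 (2026), arXiv:2512.24730.
\bibitem{LVK} LIGO Scientific, Virgo and KAGRA Collaborations, arXiv:2603.19021.
\bibitem{Prasad} R. Prasad, S. Sarkar and S. Sarkar, arXiv:2610.12429.
\bibitem{Vallisneri} M. Vallisneri, Phys. Rev. D {\bf 77}, 042001 (2008).
\bibitem{IK75} I. A. Ibragimov and R. Z. Khasminskii, Probl. Peredachi Inf. {\bf 11}(3), 31 (1975).
\bibitem{IK} I. A. Ibragimov and R. Z. Khasminskii, {\it Statistical Estimation: Asymptotic Theory} (Springer, New York, 1981).
\bibitem{CDK} O. Chernoyarov, S. Dachian and Yu. Kutoyants, arXiv:1509.02880.
\bibitem{HK} R. H\"opfner and Yu. A. Kutoyants, arXiv:1108.5314.
\bibitem{Page} D. N. Page, Phys. Rev. D {\bf 13}, 198 (1976).
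\bibitem{RS} H. Rubin and K.-S. Song, Ann. Statist. {\bf 23}, 732 (1995).
\end{thebibliography}

\end{document}
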